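\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathrm{def}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\img}{Im}

\begin{document}

\title[The Vietoris-Smale theorem for hyperdefinable sets]{An arc length proof of the Vietoris-Smale theorem for hyperdefinable sets}
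\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Achille and Berarducci (2017) identifies the o-minimal homotopy of a definable space $X$ with the classical homotopy of a bounded hyperdefinable quotient $X/E$, when the quotient is triangulable and the fibers satisfy a contractibility condition. We give a short proof of the full statement, including its local and pointed forms. Normal triangulations and good covers are not needed. Instead, we reparametrize a definable map on a cube by arc length, one variable at a time, until it is uniformly close to a continuous real map. We also include the application to the equality $\dim(X)=\dim_{\R}(X/E)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $M$ is an o-minimal expansion of a real closed field, $\kappa$-saturated for some large cardinal $\kappa$. An intersection of fewer than $\kappa$ definable sets is called \textbf{type-definable}, and a union of fewer than $\kappa$ definable sets is called \textbf{$\bigvee$-definable}. We fix a definable space $X$ in the sense of \cite[Ch.~10]{vdD} and a type-definable equivalence relation $E$ on $X$ with fewer than $\kappa$ classes. The quotient $X/E$ is a compact Hausdorff space in the \textbf{logic topology} \cite{Pillay}, and $\pr:X\to X/E$ denotes the projection.

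There are two basic examples. One is the standard part map of a closed and bounded $\emptyset$-semialgebraic set. The other is the projection of a definably compact group $G$ onto $G/G^{00}$, which is a real Lie group \cite{BOPP} of the same dimension as $G$ \cite{HPP}. In both cases the definable homotopy groups of the source are the classical homotopy groups of the target: see \cite{DK,BaroOtero} for the first and \cite{BMO} for the second.

Achille and Berarducci \cite{AB} found a common explanation, extending the work of Berarducci and Mamino \cite{BM} on fundamental groups. Suppose that $X/E$ is triangulable, and let $O\subseteq X/E$ be open. If $\pr$ is continuous, then for every $\emptyset$-semialgebraic set $Z$ there is a natural map between free, or pointed, homotopy classes
\[
[Z(M),\pr^{-1}(O)]^{\df}\longrightarrow[Z(\R),O]
\]
(their Theorem A). If every fiber of $\pr$ is the intersection of a decreasing sequence of definably contractible open sets, this map is bijective (their Theorem B), and so
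\[
\pi_n(\pr^{-1}(O))^{\df}\cong\pi_n(O).
\]
For manifolds, under further hypotheses which include a form of compact domination, they deduce that $\dim(X)=\dim_{\R}(X/E)$ (their Theorem C).

Our purpose is to give a simpler proof of Theorems A and B. The obstacle in any proof is the failure of the Lebesgue number lemma with a rational constant: a definable path can run through an entire loop in infinitesimal time, and then no real path stays close to it. In \cite{AB}, as in \cite{BaroOtero}, the map is corrected by a homeomorphism of its domain supplied by Baro's normal triangulation theorem \cite{Baro}. The argument of \cite{AB} also needs a real algebraic version of that theorem, common subdivisions, and a construction of good covers of open subsets of polyhedra.

We obtain the correction from an explicit formula. In the $\ell^1$ norm, the length of a definable path in the unit cube is a finite sum, with a number of terms which is bounded in definable families. In a continuous family, the length is therefore definable, continuous, and bounded by an integer. Reparametrizing by length makes a map Lipschitz in its last variable with a rational constant, and an induction handles the other variables (Proposition \ref{prop:repar}). This uses only the monotonicity theorem and the basic properties of closed and bounded sets. The reparametrization can be taken close to the identity, so the resulting real maps can be compared along straight segments in a Euclidean neighbourhood of $X/E$. This is why good covers disappear as well. No result of \cite{AB}, and no earlier comparison theorem, is used.

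Several ideas are borrowed. The plan of correcting a definable map and then approximating it by a real one is that of \cite{AB}. Lemma \ref{lem:lift} is a metric form of the induction on skeleta used there, which goes back to Smale \cite{Smale} and Dugundji \cite{Dugundji}. The deduction of Theorem C follows \cite{AB} and is included for completeness. Arc length, neighbourhood retractions and partitions of unity are classical tools. Proposition \ref{prop:repar} is an elementary relative of the Yomdin--Gromov lemma in the form of Pila and Wilkie \cite{PW}, which bounds derivatives using many charts, whereas we need a single chart and control only the oscillation. Other approaches to the comparison of $M$ with $\R$, based on triangulations, can be found in \cite{vdDM,Shiota}.

Sections 2 and 3 fix the notation for the logic topology and for homotopy classes. Section 4 contains the reparametrization argument. Sections 5, 6 and 7 prove Theorem A (\ref{thm:A}), Theorem B (\ref{thm:B}) and Theorem C (\ref{thm:C}).

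\section{Logic topology}

We write $Y=X/E$. By definition, a subset of $Y$ is closed when its preimage is type-definable, and hence open when its preimage is $\bigvee$-definable. We need three standard consequences of saturation.

\begin{lem}\label{lem:logic}
Let $U\subseteq Y$ be open.
\begin{enumerate}
\item If $D\subseteq X$ is definable, then $\pr(D)$ is compact.
\item If $C\subseteq U$ is closed in $Y$, then $\pr^{-1}(C)\subseteq D\subseteq\pr^{-1}(U)$ for some definable $D$.
\item If $y\in U$ and $\pr^{-1}(y)$ is the intersection of definable sets $B_0\supseteq B_1\supseteq\cdots$, then $B_i\subseteq\pr^{-1}(U)$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $E$ as a directed intersection of definable relations $E_j$. By saturation $\pr^{-1}(\pr(D))=\bigcap_j\{x:\exists x'\in D\ (xE_jx')\}$, which gives (1). For (2) and (3), if a type-definable set lies in a $\bigvee$-definable set, then so does the intersection of finitely many of the sets defining it.
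\end{proof}

\section{Definable homotopies}

From now on a \textbf{definable map} is a definable continuous function, and maps between real spaces are continuous. The letters $\eps,\delta,\eta$ stand for positive \emph{rational} numbers. Over both $M$ and $\R$ we use the norm $|z|=\sum_i|z_i|$. The \textbf{standard part} $\st(z)\in\R^m$ is defined for every $z\in M^m$ whose norm is bounded by an integer. It respects sums, products, norms and weak inequalities.

Let $I=[0,1]$. A \textbf{cubical complex} is a union $P$ of closed faces of some cube $I^m$, the cube itself counting as a face. It has realizations $P_M$ and $P_\R$, and $\st:P_M\to P_\R$ is onto by saturation. Note that $P\times I$ is again a cubical complex.

We treat free and pointed homotopy together. Fix cubical complexes $Q\subseteq P\subseteq I^m$ and a point $x_0\in X$, and let $y_0=\pr(x_0)$.

\begin{defn}
A definable map $P_M\to X$ is \textbf{based} if it sends $Q_M$ to $x_0$, and a map $P_\R\to Y$ is based if it sends $Q_\R$ to $y_0$. A based homotopy is a based map for the pair $(P\times I,Q\times I)$. For $O\subseteq Y$ open, we write
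\[
[P_M,\pr^{-1}(O)]^{\df}_Q\qquad\text{and}\qquad[P_\R,O]_Q
\]
for the sets of based maps with the indicated targets, modulo based homotopies in those targets. On the left, maps and homotopies are definable.
\end{defn}

Taking $Q$ empty gives free homotopy classes, and taking $Q$ to be a vertex gives pointed ones. The pair $(I^n,\partial I^n)$ gives $\pi_n(\pr^{-1}(O))^{\df}$ and $\pi_n(O)$, which for $n>0$ are groups under concatenation in the first coordinate.

The next remark is standard (compare \cite[Ch.~III]{DK} and \cite[Ch.~4]{BP}). It shows that cubical domains lose no generality, and it is not needed for homotopy groups.

\begin{rem}\label{rem:domains}
Every $\emptyset$-semialgebraic set $Z$ is homotopy equivalent to a cubical complex, by maps and homotopies which are $\emptyset$-semialgebraic and so make sense over both $M$ and $\R$. If $Z$ has a real algebraic base point, the equivalence can be taken pointed, with the base point going to a vertex.

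Indeed, by semialgebraic triangulation over the real algebraic numbers \cite[Ch.~8]{vdD}, we may assume that $Z$ is a union of open simplexes of a finite complex and that the base point is a vertex. After a barycentric subdivision, an open simplex lies in $Z$ exactly when its last vertex does. Let $v_1,\dots,v_m$ be the vertices lying in $Z$, with barycentric coordinates $\lambda_1,\dots,\lambda_m$. Moving along segments to $\sum_i\lambda_iv_i/\sum_i\lambda_i$ retracts $Z$ onto the closed subcomplex spanned by the $v_i$. The map $(\lambda_1,\dots,\lambda_m)/\max_i\lambda_i$ takes this subcomplex homeomorphically onto a union of faces of $I^m$.
\end{rem}

\section{Reparametrization}

This section does not involve $X$ or $E$. It rests on the following basic facts.

\begin{fact}[{\cite[Ch.~3, \S1 and Ch.~6, \S1]{vdD}}]\label{fact:omin}\leavevmode
\begin{enumerate}
\item For every definable map $I_M\to M$, one can divide $I_M$ into finitely many closed intervals on each of which the map is weakly monotone.
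\item A definable map from a nonempty closed and bounded subset of $M^m$ to $M^N$ has closed and bounded image. Consequently it is uniformly continuous in the sense of $M$, it is a homeomorphism onto its image if it is injective, and it attains a maximum if $N=1$.
\end{enumerate}
\end{fact}

We first construct the length function of a family of paths.

\begin{lem}\label{lem:length}
Let $h:I_M^m\times I_M\to I_M^N$ be a definable map. There are an integer $b>0$ and a definable map $V:I_M^m\times I_M\to[0,b]$ such that $V(x,0)=0$ and
\[
|h(x,t')-h(x,t)|\le V(x,t')-V(x,t)\qquad\text{whenever }t\le t'.
\]
\end{lem}

\begin{proof}
For each $x$ there is $k$ such that $I_M$ can be divided into $k$ closed intervals, possibly degenerate, on which all the coordinates of $h(x,\cdot)$ are weakly monotone. For fixed $k$ this is a definable condition on $x$, so by saturation one $k$ works for all $x$. Put
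\[
V(x,t)=\max_{0=s_0\le\dots\le s_k=1}\ \sum_{i=1}^k|h(x,s_it)-h(x,s_{i-1}t)|.
\]
The maximum exists by Fact \ref{fact:omin}(2). The function $V$ is definable, it is continuous because $h$ is uniformly continuous, and it is bounded by $b=kN$.

Partitions of $[0,t]$ into more than $k$ intervals do not give larger sums. Indeed, splitting an interval never decreases the sum and, by our choice of norm, leaves it unchanged if all the coordinates are monotone on that interval. Passing to a common refinement, we see that no partition gives more than a partition into $k$ intervals of monotonicity. The required inequality follows by appending $t'$ to an optimal partition of $[0,t]$.
\end{proof}

\begin{defn}
An \textbf{$\eps$-reparametrization} is a definable map $\phi:I_M^m\to I_M^m$ which sends every closed face into itself and satisfies $|\phi(z)-z|\le\eps$ for all $z$.
\end{defn}

Since faces are convex, the linear homotopy from $\phi$ to the identity preserves $P_M$ and $Q_M$. Hence, for every based definable map $f:P_M\to\pr^{-1}(O)$, the composite $f\phi$ is based and $[f\phi]=[f]$.

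\begin{prop}\label{prop:repar}
For every definable map $h:I_M^m\to I_M^N$ and every $\eps$, there are an $\eps$-reparametrization $\phi$ and a map $g:I_\R^m\to\R^N$ such that
\[
|\st h(\phi(z))-g(\st z)|\le\eps\qquad\text{for all }z\in I_M^m.
\]
\end{prop}

\begin{proof}
We use induction on $m$, for all $N$ and $\eps$ at once. The case $m=0$ is trivial. Let $h$ be defined on $I_M^m\times I_M$, take $V$ and $b$ from Lemma \ref{lem:length}, and set
\[
u(x,t)=\frac{t+\eta V(x,t)}{1+\eta V(x,1)},\qquad\text{where }\eta=\frac{\eps}{2b}.
\]
Each $u(x,\cdot)$ is an increasing bijection of $I_M$, and $|u(x,t)-t|\le\eta b=\eps/2$. By Fact \ref{fact:omin}(2), the map $(x,t)\mapsto(x,u(x,t))$ has a continuous inverse $(x,s)\mapsto(x,\tau(x,s))$. Let $h'(x,s)=h(x,\tau(x,s))$. The inequality of Lemma \ref{lem:length} gives
\[
|h'(x,s')-h'(x,s)|\le(b+1/\eta)\,|s'-s|.
\]
The constant is rational, so there is an integer $q>0$ such that the left side is at most $\eps/2$ whenever $|s'-s|\le1/q$.

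Apply the inductive hypothesis, with $\eps/2$, to the single map
\[
I_M^m\to I_M^{(q+1)N},\qquad x\mapsto\bigl(h'(x,0),h'(x,1/q),\dots,h'(x,1)\bigr).
\]
We get an $\eps/2$-reparametrization $\psi$ and maps $g_0,\dots,g_q:I_\R^m\to\R^N$ with
\[
|\st h'(\psi(x),j/q)-g_j(\st x)|\le\eps/2.
\]
Then $\phi(x,s)=(\psi(x),\tau(\psi(x),s))$ is an $\eps$-reparametrization. Let $g(\cdot,j/q)=g_j$, and interpolate linearly in the last variable. For $j/q\le s\le(j+1)/q$, the point $\st h(\phi(x,s))=\st h'(\psi(x),s)$ is within $\eps$ of both $g_j(\st x)$ and $g_{j+1}(\st x)$. It is therefore within $\eps$ of their convex combination $g(\st x,\st s)$.
\end{proof}

\section{Theorem A}

The hypothesis for this section is the following.

\begin{assumption}\label{ass:A}
The space $Y=X/E$ is triangulable, that is, homeomorphic to a compact polyhedron, and $\pr:X\to Y$ is continuous.
\end{assumption}

We identify $Y$ with a polyhedron in $I_\R^N$. A compact polyhedron is a retract of an open neighbourhood $W$ in $\R^N$ \cite[Thm.~A.7]{Hatcher}, and we fix a retraction $r:W\to Y$. For $O\subseteq Y$ open, put $\wh O=r^{-1}(O)$. This set is open in $\R^N$ and $\wh O\cap Y=O$. We write $K^\eps$ for the closed $\eps$-neighbourhood in $\R^N$ of a compact set $K$. If $K\subseteq\wh O$, then $K^\eps\subseteq\wh O$ for all small $\eps$.

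\begin{defn}
Consider a definable map $f:P_M\to X$ and a map $g:P_\R\to Y$. They are \textbf{$\eps$-close} if $|\pr f(z)-g(\st z)|\le\eps$ for all $z\in P_M$. We call $g$ a \textbf{shadow} of $f$ in $O$ if some compact subset of $\wh O$ contains all the segments
\[
[\pr f(z),\,g(\st z)],\qquad z\in P_M.
\]
In that case both $\pr f$ and $g$ take values in $O$.
\end{defn}

\begin{rem}\label{rem:close}
Suppose that $f$ and $g$ are $\eps$-close, and that one of $\pr f$ and $g$ takes values in a compact set $K$ with $K^\eps\subseteq\wh O$. Then the segments lie in $K^\eps$, so $g$ is a shadow of $f$ in $O$.
\end{rem}

\begin{thm}[Theorem A]\label{thm:A}
Under Assumption \ref{ass:A}, for each open $O\subseteq Y$ there is a unique function
\[
\pr_O:[P_M,\pr^{-1}(O)]^{\df}_Q\to[P_\R,O]_Q
\]
such that $\pr_O[f]=[g]$ whenever $f,g$ are based and $g$ is a shadow of $f$ in $O$. Moreover:
\begin{enumerate}
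\item these functions commute with those induced by inclusions $O\subseteq O'$;
\item $\pr_O:\pi_n(\pr^{-1}(O))^{\df}\to\pi_n(O)$ is a homomorphism for $n>0$;
\item for every $\emptyset$-semialgebraic set $Z$ we obtain functions $[Z(M),\pr^{-1}(O)]^{\df}\to[Z(\R),O]$, on free and on pointed classes, which also satisfy \textup{(1)}.
\end{enumerate}
\end{thm}

The proof applies the next lemma twice, first to a map and then to a homotopy.

\begin{lem}\label{lem:descent}
For every based definable map $f:P_M\to X$ and every $\eps$, there are an $\eps$-reparametrization $\phi$ and a based map $g:P_\R\to Y$ such that $f\phi$ and $g$ are $\eps$-close.
\end{lem}

\begin{proof}
By compactness of $Y$, there is $\eta\le\eps$ such that $y\in Y$ and $|w-y|\le6\eta$ imply $w\in W$ and $|r(w)-y|\le\eps$.

We first approximate $\pr f$ by a definable map. Cover $Y$ by finitely many open balls of radius $\eta$ with rational centres $a_i\in I^N$. Lemma \ref{lem:logic}(2) gives definable sets $D_i\subseteq P_M$ such that, for $z\in P_M$,
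\[
|\pr f(z)-a_i|\le\eta\ \Longrightarrow\ z\in D_i\ \Longrightarrow\ |\pr f(z)-a_i|<2\eta.
\]
For $z\in I_M^m$, let $\rho_i(z)$ be the distance from $z$ to $P_M\setminus D_i$, or $1$ if this set is empty. The $\rho_i$ have no common zero outside $P_M$, because $P_M$ is closed. They have none in $P_M$, because the relative interiors of the $D_i$ cover $P_M$ by continuity of $\pr f$. Thus
\[
h=\frac{\sum_i\rho_i\,a_i}{\sum_i\rho_i}:I_M^m\to I_M^N
\]
is a definable map. At a point $z\in P_M$, only the indices with $z\in D_i$ contribute, so $|\st h(z)-\pr f(z)|\le2\eta$.

Proposition \ref{prop:repar}, applied to $h$ and $\eta$, now gives an $\eta$-reparametrization $\phi$ and a map $g':P_\R\to\R^N$ with $|\pr f(\phi(z))-g'(\st z)|\le3\eta$ on $P_M$. In particular $g'(Q_\R)$ lies within $3\eta$ of $y_0$. Let $c:\R^N\to\R^N$ move each point straight towards $y_0$ by a distance $3\eta$, stopping if it reaches $y_0$. Then $g=r\circ c\circ g'$ is based, and it is $\eps$-close to $f\phi$ by the choice of $\eta$.
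\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f:P_M\to\pr^{-1}(O)$ be a based definable map. The image of $\pr f$ is compact by Lemma \ref{lem:logic}(1). So for small $\eps$ the map $g$ of Lemma \ref{lem:descent} is a shadow of $f\phi$ in $O$, by Remark \ref{rem:close}. Hence every class has a representative with a based shadow.

Now let $H:P_M\times I_M\to\pr^{-1}(O)$ be a based definable homotopy from $f_0$ to $f_1$, and let $g_0,g_1$ be based shadows of $f_0,f_1$ in $O$. We must show that $[g_0]=[g_1]$. Take a compact $K\subseteq\wh O$ containing the image of $\pr H$ and all the segments $[\pr f_i(z),g_i(\st z)]$. Choose $\eps$ with $K^\eps\subseteq\wh O$, and then $\delta\le\eps$ such that $|a-a'|\le\delta$ implies $|g_i(a)-g_i(a')|\le\eps$ for $i=0,1$. Lemma \ref{lem:descent}, for the pair $(P\times I,Q\times I)$, gives a $\delta$-reparametrization $\phi$ and a based homotopy $G$ which is $\delta$-close to $H\phi$. Its values lie in $K^\eps\cap Y\subseteq O$.

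It remains to join $g_i$ to $G(\cdot,i)$. Let $z\in P_M$ and $a=\st z$. Since $\phi$ preserves faces, $\phi(z,i)=(z',i)$ with $z'\in P_M$ and $|z'-z|\le\delta$. Therefore
\[
|G(a,i)-\pr f_i(z')|\le\eps\qquad\text{and}\qquad|g_i(a)-g_i(\st z')|\le\eps.
\]
The segment $[\pr f_i(z'),g_i(\st z')]$ lies in $K$, so the segment $[G(a,i),g_i(a)]$ lies in $K^\eps\subseteq\wh O$. Hence $(a,t)\mapsto r\bigl((1-t)g_i(a)+tG(a,i)\bigr)$ is a based homotopy in $O$. This proves that $\pr_O$ exists and is unique.

Point (1) holds because a shadow in $O$ is a shadow in $O'$. Point (2) holds because the concatenation of two shadows is a shadow of the concatenation. Point (3) follows from Remark \ref{rem:domains}. The choice of equivalence in that remark does not matter: $\emptyset$-semialgebraic maps between cubical complexes commute with $\st$, so composing with them preserves shadows.
\end{proof}

\begin{rem}
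This is the function constructed in \cite[\S11]{AB}. There the class of a suitable representative $f$ is sent to $[g]$, where $\pr f(z)$ and $g(\st z)$ always lie in a common member of a sufficiently fine open cover of $O$. Take the cover locally finite, with the closed convex hull of each member contained in $\wh O$. Only finitely many members meet the image of $\pr f$, so $g$ is a shadow of $f$.
\end{rem}

\section{Theorem B}

We now add the condition on the fibers.

\begin{assumption}\label{ass:B}
The space $Y$ is triangulable, and for every $y\in Y$ there are definably contractible definable open sets $B_0\supseteq B_1\supseteq\cdots$ with $\pr^{-1}(y)=\bigcap_iB_i$.
\end{assumption}

By Lemma \ref{lem:logic}(3), the preimage of an open set is a union of such sets $B_i$. Thus $\pr$ is continuous and the previous section applies.

\begin{thm}[Theorem B]\label{thm:B}
Under Assumption \ref{ass:B}, all the functions of Theorem \ref{thm:A} are bijective. In particular there are isomorphisms $\pi_n(\pr^{-1}(O))^{\df}\cong\pi_n(O)$, natural in the open set $O\subseteq X/E$, and $\pi_n(X)^{\df}\cong\pi_n(X/E)$.
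\end{thm}

Again one lemma is applied first to a map and then to a homotopy. Base points play no part in its statement.

\begin{lem}\label{lem:lift}
For all $m$ and $\eps$ there is $\delta$ with the following property. Let $L\subseteq P\subseteq I^m$ be cubical complexes and let $g:P_\R\to Y$ be a map. Then every definable map $f:L_M\to X$ which is $\delta$-close to $g|_{L_\R}$ extends to a definable map $P_M\to X$ which is $\eps$-close to $g$.
\end{lem}

\begin{proof}
We claim that for every $\eta$ there is $\eta^*\le\eta/3$ such that each $A\subseteq X$ with $\diam\pr(A)\le3\eta^*$ lies in a definably contractible set $B$ with $\diam\pr(B)\le\eta/3$. Indeed, by Lemma \ref{lem:logic}(3) each fiber $\pr^{-1}(y)$ lies in such a set $B_y$. By Lemma \ref{lem:logic}(1) the sets $Y\setminus\pr(X\setminus B_y)$ form an open cover of $Y$, and it suffices to take $3\eta^*$ below a Lebesgue number of this cover.

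Put $\eps_m=\eps$, $\eps_{k-1}=\eps_k^*$ and $\delta=\eps_0$. Given $g$, subdivide $I^m$ by a rational grid so fine that $\diam g(\sigma_\R)\le\delta$ for every closed cell $\sigma\subseteq P$. We extend $f$ over the cells of dimension $k=0,\dots,m$ in turn, so that after step $k$ it is $\eps_k$-close to $g$ where defined.

At a vertex $v$ outside $L$, let $f(v)$ be any point of $\pr^{-1}(g(v))$. Let $\sigma\not\subseteq L$ be a cell of dimension $k>0$. Within $\sigma$, the map $f$ is so far defined exactly on the boundary, and
\[
\diam\pr f(\partial\sigma_M)\le2\eps_{k-1}+\delta\le3\eps_{k-1}.
\]
So $f(\partial\sigma_M)$ lies in a definably contractible set $B$ with $\diam\pr(B)\le\eps_k/3$. As $\sigma_M$ is a cone over its boundary, a contraction of $B$ extends $f$ to a definable map $\sigma_M\to B$. For $z\in\sigma_M$, comparison with any point of $\partial\sigma_M$ gives
\[
|\pr f(z)-g(\st z)|\le\eps_k/3+\eps_{k-1}+\delta\le\eps_k.\qedhere
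\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For surjectivity, let $g:P_\R\to O$ be based and choose $\eps$ with $(\img g)^\eps\subseteq\wh O$. By Lemma \ref{lem:lift}, the constant map $x_0$ on $Q_M$ extends to a definable map $f$ which is $\eps$-close to $g$. By Remark \ref{rem:close}, $\pr_O[f]=[g]$.

For injectivity, suppose that $\pr_O[f_0]=\pr_O[f_1]$. We may assume that $f_0,f_1$ have based shadows in $O$, witnessed by a compact set $K\subseteq\wh O$. These shadows are joined by a based homotopy $G$ in $O$. Choose an open $U\subseteq Y$ which contains the compact set $r(K)\cup\img G$ and satisfies $\ov U\subseteq O$. Then already $\pr_U[f_0]=\pr_U[f_1]$.

Fix $\eps$ with $(\ov U)^\eps\subseteq\wh O$, and let $\delta$ be given by Lemma \ref{lem:lift} for $m+1$ and $\eps$. By Lemma \ref{lem:descent} and Remark \ref{rem:close}, after reparametrizing $f_i$ we may assume that it has a based shadow $g_i$ in $U$ to which it is $\delta$-close. Theorem \ref{thm:A} for $U$ gives a based homotopy $G'$ from $g_0$ to $g_1$ in $U$. On
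\[
L=(P\times\{0\})\cup(P\times\{1\})\cup(Q\times I),
\]
the maps $f_0$, $f_1$ and the constant $x_0$ together form a definable map which is $\delta$-close to $G'|_{L_\R}$. Extend it to a definable map $H$ on $P_M\times I_M$ which is $\eps$-close to $G'$. Then $\pr H$ takes values in $(\ov U)^\eps\cap Y\subseteq O$, so $H$ shows that $[f_0]=[f_1]$.
\end{proof}

As in \cite{AB}, the case of the standard part map recovers the comparison between definable and classical homotopy.

\begin{cor}[\cite{DK,BaroOtero}]\label{cor:comparison}
For $\emptyset$-semialgebraic sets $Z$ and $T$ there is a bijection $[Z(M),T(M)]^{\df}\cong[Z(\R),T(\R)]$, and likewise with real algebraic base points. In particular no sphere over $M$ is definably contractible.
\end{cor}

\begin{proof}
By Remark \ref{rem:domains} we may assume that $T$ is a cubical complex. Let $X=T_M$ and $E=\ker(\st)$. Closed subsets of $T_\R$ have type-definable preimages, so the bijection $X/E\to T_\R$ is continuous, hence a homeomorphism. The fiber over $y$ is the intersection of the traces on $T_M$ of open rational boxes shrinking to $y$. A small box meets only faces containing $y$, so its trace is star-shaped about any of its points in the smallest such face. Thus Theorem \ref{thm:B} applies.
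\end{proof}

\section{Theorem C}

We end by deducing the equality of dimensions, following \cite[\S13]{AB}. An open definable subset $B$ of an $n$-dimensional definable manifold is a \textbf{proper ball} if the pair $(\ov B,\ov B\setminus B)$ is definably homeomorphic to the closed unit ball of $M^n$ with its boundary sphere.

\begin{assumption}\label{ass:C}\leavevmode
\begin{enumerate}
\item $X$ is a definable manifold, $Y$ is a triangulable manifold, and every fiber of $\pr$ has the form $\bigcap_iB_i$ for proper balls $B_0\supseteq B_1\supseteq\cdots$.
\item \textup{(Topological compact domination.)} If $D\subseteq X$ is definable and has empty interior, then $\pr(D)$ has empty interior.
\end{enumerate}
\end{assumption}

\begin{thm}[Theorem C]\label{thm:C}
Assumption \ref{ass:C} implies $\dim(X)=\dim_\R(X/E)$.
\end{thm}

\begin{proof}
Let $n=\dim(X)$ and $d=\dim_\R(Y)$. If $n=0$, then $Y$ is finite and $d=0$. If $d=0$, then the points of $X$ are open by \ref{ass:C}(2), and $n=0$. So assume that $n,d\ge1$. Note that \ref{ass:C}(1) implies Assumption \ref{ass:B}.

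Suppose that $n<d$. Fix $x\in X$ and let $y=\pr(x)$. By Lemma \ref{lem:logic} and the continuity of $\pr$, we can choose in turn a proper ball $B$, an open neighbourhood $U\cong\R^d$ of $y$, and a proper ball $B'$, so that
\[
\pr^{-1}(y)\subseteq B'\subseteq\ov{B'}\subseteq\pr^{-1}(U)\subseteq B.
\]
The sphere $\Sigma=\ov{B'}\setminus B'$ lies in $\pr^{-1}(U\setminus\{y\})\subseteq B\setminus\{x\}$. Since $n<d$, all maps $S^{n-1}\to U\setminus\{y\}$ are homotopic. By Theorem \ref{thm:B}, the inclusion of $\Sigma$ in $B\setminus\{x\}$ is then definably null-homotopic. So is the inclusion of $\ov{B'}\setminus\{x\}$, which definably deformation retracts onto $\Sigma$. But $\ov{B'}\setminus\{x\}$ contains a small sphere centred at $x$ in the coordinates of $B$, and this sphere is a definable retract of $B\setminus\{x\}$. It is therefore definably contractible, contrary to Corollary \ref{cor:comparison}.

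Suppose that $d<n$. Identify an open set $U\subseteq Y$ with $\R^d$, let $C$ be a closed ball in the interior of $I^d_\R$, and let $g:\partial I^d_\R\to U\setminus C$ be the inclusion. By Theorem \ref{thm:B}, $[g]=\pr_{U\setminus C}[f]$ for some $f$. As $U$ is contractible, the same theorem gives a definable homotopy $H$ in $\pr^{-1}(U)$ from $f$ to a constant. The image of $H$ has dimension at most $d<n$, so it has empty interior. By \ref{ass:C}(2), $\pr H$ misses some $y\in C$. Thus $f$ is definably null-homotopic in $\pr^{-1}(U\setminus\{y\})$. By Theorem \ref{thm:A}(1), $g$ is null-homotopic in $\R^d\setminus\{y\}$, which is false.
\end{proof}

\end{document}
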